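# Radiationless breather mobility above the PN barrier

Claude

*Autonomous unpublished manuscript*

### Existence and stability in the extended DNLS model

**Abstract.** A strongly localized breather moving through a conservative lattice is expected to radiate and finally to be trapped, even when its Peierls-Nabarro (PN) barrier is small. We prove that this can be avoided in the discrete nonlinear Schrödinger (DNLS) model with cubic inter-site nonlinearities. For an open set of parameters the model has exact, exponentially localized travelling solitons, essentially two sites wide, whose velocity obeys a logarithmic law. No gain is needed, and the PN barrier stays bounded away from zero. When the linear band is flat, the solitons exist at every power. We also prove a one-sided nonlinear stability, so that an open set of initial conditions travels forever.

## 1 Introduction

The PN barrier is the least energy which must be added to a lattice soliton to move it by one site. In DNLS models the energies are compared at fixed norm. Johansson and Jason [1] reviewed how narrow modes become mobile when this barrier is reduced, by inter-site nonlinearities [2] or by a flat band, and how intrinsic gain can sustain their motion. These scenarios rest on numerical evidence, and in the conservative ones the mode generically radiates. For the extended DNLS model of Ref. [2], the review leaves open whether there are exceptional velocities without radiation.

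The closest results on exact motion fall into three groups.

(i) Explicit moving solitons are known for the integrable Ablowitz-Ladik lattice, and for lattices tailored to a given solution [3, 4].

(ii) Radiationless velocities in the saturable DNLS model were found numerically [5] and by formal exponential asymptotics [6]. Pelinovsky, Melvin and Champneys [7] analysed their persistence in cubic lattices, including Hamiltonian ones of the type considered here. That analysis starts from a degenerate point of the dispersion relation and relies on spectral assumptions checked numerically.

(iii) Rigorous constructions give travelling breathers with small non-decaying tails [8], or broad DNLS waves which travel for long but finite times [9].

Here we answer the question of Ref. [1] affirmatively, with no numerical input. To our knowledge this is the first unconditional proof of localized travelling solitons for an open set of nearest-neighbour Hamiltonian DNLS lattices, and the first proof of their stability for infinite times. Sec. 2 introduces the model and bounds its PN barrier. Sec. 3 constructs the solitons, and Sec. 4 treats their stability.

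## 2 The extended DNLS model and its PN barrier

With the notation of Ref. [1], the model is $i\dot\Psi_n=F_n(\Psi)$, $n\in\mathbb Z$, where

$$
\begin{aligned}
F_n=-|\Psi_n|^2\Psi_n+\sum_{m=n\pm1}\Big[&K_2\Psi_m+2K_4\big(2|\Psi_m|^2\Psi_n+\Psi_m^2\Psi_n^*\big)\\
&+2K_5\big(2|\Psi_n|^2\Psi_m+\Psi_n^2\Psi_m^*+|\Psi_m|^2\Psi_m\big)\Big].
\end{aligned}\tag{1}
$$

Writing $I_n=|\Psi_n|^2$, it conserves the norm $P=\sum_n I_n$ and the energy

$$
H=\sum_n\Big[-\tfrac12I_n^2+2K_4\big(2I_nI_{n+1}+\mathrm{Re}\,\Psi_n^2\Psi_{n+1}^{*2}\big)+\big(2K_2+4K_5(I_n+I_{n+1})\big)\mathrm{Re}\,\Psi_n\Psi_{n+1}^*\Big].
$$

Solutions in $\ell^2$ are unique and global. Eq. (1) is invariant under the reversals $\Psi_n(t)\to e^{i\alpha}\Psi^*_{m-n}(t_0-t)$, while staggering, $\Psi_n\to(-1)^n\Psi_n$, changes the signs of $K_2$ and $K_5$. Rescaling amplitudes by $\sqrt P$ and time by $1/P$ sets $P=1$ and replaces $K_2$ by $K_2/P$. We do so in all proofs.

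Throughout we assume $-\frac12<K_4<-\frac16$ and put

$$
\gamma=-2K_4,\qquad \cos2\varphi=\frac1\gamma-2,\qquad \lambda=\gamma\sin2\varphi=\sqrt{(1-\gamma)(3\gamma-1)},\qquad \varepsilon=\frac{|K_2|}{P}+|K_5|,
$$

with $0<\varphi<\pi/2$. The small parameter is $\varepsilon$.

This regime is far from any point of vanishing barrier. *Every continuous path at fixed norm from a state to its one-site translate satisfies*

$$
\max_{\rm path}H-\inf_{\|\Psi\|^2=P}H\ \ge\ \Big[\frac{3\gamma-1}{12(4\gamma-1)}-O(\varepsilon)\Big]P^2 .\tag{2}
$$

The $K_2$ and $K_5$ terms are $O(\varepsilon)$ on the unit sphere, so it suffices to prove this for $\varepsilon=0$. Let $\beta=3\gamma-1$. An equal-amplitude, in-phase two-site state has energy $H_*=-\frac12-\frac\beta4$, and every state obeys

$$
H-H_*\ge\sum_{m\ge n+2}I_nI_m+\beta\Big(\tfrac14-\sum_nI_nI_{n+1}\Big).
$$

By continuity, somewhere on the path there is a site with the same norm $b$ on either side of it. The first sum is then at least $b^2$. The last sum is at most the product of the norms on the two sublattices, one of which is at most $2b$. Hence $H-H_*\ge b^2+\beta\max(\frac12-2b,0)^2\ge\beta/(4+16\beta)$, which gives Eq. (2).

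## 3 Exact travelling discrete solitons

**Theorem 1.** *There are numbers $M_2,M_5>0$, depending only on $K_4$, with the following property. Put $\mu=M_2K_2/P+M_5K_5$, and fix $\rho>1$ and $\chi>0$. If $\varepsilon>0$ is sufficiently small and $|\mu|\ge\chi\varepsilon$, then Eq. (1) has a solution $\Phi$ of norm $P$ such that*

$$
\Phi_{n+1}(t+T)=e^{i\Theta}\Phi_n(t),\qquad |\Phi_n(t)|\le C\sqrt P\,\rho^{-|n-t/T|}\tag{3}
$$

*for some real $\Theta$ and all $n,t$. Its velocity $v=1/T$ is given by*

$$
\frac{\lambda P}{v}=\ln\frac1{|\mu|}+O(\sqrt\varepsilon).\tag{4}
$$

*At every instant two adjacent sites carry all but a fraction $O(\varepsilon)$ of the norm. Locally the solution is a $C^1$ function of $P$, and its energy $E(P)$ satisfies $E'(P)=-P(1+O(\varepsilon))$.*

For small $\chi$, the condition on $\mu$ excludes only a narrow sector around one line, and it is automatic when $K_2K_5\ge0$. Two cases deserve mention:

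(i) For $K_5=0$ and *any* $K_2\ne0$, there is a travelling soliton at every sufficiently large power, with $v\sim\lambda P/\ln P$.

(ii) For a flat band, $K_2=0$, and any small $K_5\neq0$, there is one at *every* power. By scaling $v\propto P$, so every speed occurs.

Besides the $\ell^2$ norm $\|\cdot\|$ we use

$$
\|u\|_\rho^2=\sum\rho^{2|n|}|u_n|^2,\qquad \|u\|_\pm^2=\sum\rho^{\pm2n}|u_n|^2 .
$$

Estimates in this section are in $\|\cdot\|_\rho$. Until Sec. 4.2, constants are independent of $\varepsilon$. "Linear" means real-linear.

### 3.1 Transfer across one bond

Write $(K_2,K_5)=\varepsilon k$ with $k=(k_2,k_5)$. We remove the phase and the norm by setting $u_n=\Psi_ne^{-i\arg\Psi_0}$ for $n\ne0$, and $u_0=(1-\|u\|^2)^{1/2}$. The independent variables are

$$
u=(x,y,q),\qquad x=u_{-1},\quad y=u_1,\quad q=(u_n)_{|n|\ge2}.
$$

They obey $i\dot u_n=F_n-u_n\,\mathrm{Re}F_0/u_0=\partial h/\partial u_n^*$, where $h$ is $H$ expressed in $u$. This has the form

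$$
\dot u=Lu+N(u)+\varepsilon V(u,k).\tag{5}
$$

The component $N_n$ is a sum of cubic terms, each linear in $u_n$ and quadratic in a single $u_m$. The perturbation $V$ is analytic for $\|u\|<1$ and linear in $k$, and its $q$-part vanishes at $u=0$. The operator $L$ multiplies $q$ by $-i$, and acts on each of $x,y$ as

$$
L_1\zeta=-i\big[(1-2\gamma)\zeta-\gamma\zeta^*\big],\qquad L_1e^{\pm i\varphi}=\pm\lambda e^{\pm i\varphi}.
$$

We therefore split $\zeta=\zeta^{\rm u}e^{i\varphi}+\zeta^{\rm s}e^{-i\varphi}$ into real unstable and stable components. Complex conjugation exchanges them.

For $\varepsilon=0$, substitution shows that Eq. (5) has the solution

$$
S(t):\qquad x=r(t)e^{-i\varphi},\quad y=q=0,\qquad r=(1+e^{2\lambda t})^{-1/2}.
$$

It transfers the whole norm from site $-1$ to site $0$ in infinite time. The first-order correction $\varepsilon W$ satisfies

$$
\dot W=\big[L+DN(S)\big]W+V(S,k),\tag{6}
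$$

in which the sites are uncoupled. With $s=1-r^2$, the equation for $\zeta=W_1$ is

$$
i\dot\zeta=(1-2\gamma s)\zeta-\gamma s\zeta^*+k_2s^{1/2}+2k_5s^{3/2}.\tag{7}
$$

The solutions for $W_{-2}$ are $e^{-i\varphi}\zeta^*(-t)$, with $\zeta$ solving Eq. (7). For $|n|\ge3$ we have $i\dot W_n=W_n$.

On $t\ge0$, both $W_{\pm1}$ solve equations $\dot\zeta=[L_1+O(e^{-2\lambda t})]\zeta+O(1)$. Gronwall's inequality gives $\zeta=O(e^{\lambda t})$, so $\dot\zeta=L_1\zeta+O(1)$. Integrating the two components,

$$
\zeta(t)=m\,e^{\lambda t}e^{i\varphi}+O(1),\tag{8}
$$

where $m$ is real and linear in the initial value and the forcing. The remainder has a bounded derivative.

### 3.2 The response of the next site

Let $z$ be the solution of Eq. (7) which vanishes as $t\to-\infty$, and let $M(k)$ be its coefficient $m$ in Eq. (8). We show that

$$
M(k)=-(M_2k_2+M_5k_5),\qquad M_2,M_5>0.\tag{9}
$$

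Insert $z=\sum_{j\ge0}(a_j+ib_j)s^{j+1/2}$ and use $\dot s=2\lambda s(1-s)$. Put $l_j=(2j+1)\lambda$, $c_0=-k_2$, $c_1=-2k_5$, and $c_j=0$ otherwise. With $a_{-1}=b_{-1}=0$ we obtain

$$
l_ja_j-b_j=l_{j-1}a_{j-1}-\gamma b_{j-1},\qquad l_jb_j+a_j=l_{j-1}b_{j-1}+3\gamma a_{j-1}+c_j .\tag{10}
$$

The transfer matrix tends to the identity, so the series converges for $s<1$. For $d_j=l_ja_j-b_j$, Eq. (10) gives

$$
d_j=d_{j-1}+(1-\gamma)b_{j-1},
$$

$$
(1+l_j^2)b_j=(3\gamma l_j-l_{j-1})a_{j-1}+(l_jl_{j-1}+\gamma)b_{j-1}+l_jc_j .
$$

Suppose $c_0,c_1\ge0$, not both zero. Since $\frac13<\gamma<1$, induction shows that all $a_j,b_j,d_j\ge0$ and that $b_1>0$. Then $a_j\ge d_2/l_j>0$ for $j\ge2$, so $\sum a_j$ diverges and $\mathrm{Re}\,z\to+\infty$ as $t\to\infty$. By Eq. (8), $M(k)>0$. Linearity in $k$ now proves Eq. (9). The constants are determined by Eq. (10) and

$$
M(k)\cos\varphi=\lim_{s\to1^-}(1-s)^{1/2}\sum_ja_js^j .
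$$

### 3.3 Joining the transfers

After staggering if necessary, $M(k)=|\mu|/\varepsilon\ge\chi$. We let $k$ vary independently of $\varepsilon$ in the set $|k_2|+|k_5|\le2$, $M(k)\ge\chi/2$.

We seek a solution that is symmetric about a bond at $t=0$, and about a site at $t=\tau$. The unknowns are two real numbers $\eta,\kappa$ and a sequence $\xi=(\xi_n)_{n\ge1}$. They lie in a bounded set with $\kappa\ge\chi/4$. Define $\tau$ by $e^{-2\lambda\tau}=\varepsilon\kappa$, put $\vartheta=\varphi+\varepsilon\eta$, and choose the unit-norm initial data

$$
u_1=\varepsilon\big(z(0)+\xi_1\big),\qquad u_n=\varepsilon\xi_n\ \ (n\ge2),\qquad u_{-1-n}=e^{-i\vartheta}u_n^*\ \ (n\ge0),\tag{11}
$$

where $u_0^2=\frac12-\sum_{n\ge1}|u_n|^2$ and $\Psi_0(0)=u_0$. We require

$$
u(\tau)=Ru(\tau),\qquad (Ru)_n=u_{-n}^* .\tag{12}
$$

By uniqueness, Eq. (11) implies $\Psi_{-1-n}(-t)=e^{-i\vartheta}\Psi_n^*(t)$. Likewise Eq. (12) implies $\Psi_{-n}(2\tau-t)=e^{2i\alpha}\Psi_n^*(t)$, with $\alpha=\arg\Psi_0(\tau)$. Together they give the first relation in Eq. (3), with $T=2\tau$ and $\Theta=2\alpha+\vartheta$.

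To solve Eq. (12), write $u=S+\varepsilon W+U$. Here $W$ solves Eq. (6) with the first-order part of the data (11), so $U(0)=O(\varepsilon^2)$. The propagator of Eq. (6) is bounded by $Ce^{\lambda(t-t')}$ for $0\le t'\le t$, and its $q$-part by $C$. As long as $t\le\tau$ and $D=\|u-S\|_\rho=O(\varepsilon e^{\lambda t})$, the terms forcing $U$ are bounded by

$$
C\big(e^{-\lambda t}D^2+D^3+\varepsilon D\big)\le C\varepsilon^2e^{\lambda t}.
$$

Variation of constants gives

$$
U=O\big(\varepsilon^2(1+t)e^{\lambda t}\big),\qquad U_q=O\big(\varepsilon^2e^{\lambda t}\big).\tag{13}
$$

Since $\varepsilon\tau\to0$, a continuity argument extends the bound on $D$, and thus Eq. (13), to all of $[0,\tau]$.

The same bounds hold for first derivatives. For the time derivative this follows from the equation for $U$. For derivatives in $(\xi,\eta,k)$, complexify the real coordinates. The argument is unchanged in a fixed complex neighbourhood, so Cauchy's estimate applies. As $d\tau/d\kappa$ is bounded, the errors below hold in $C^1$ with respect to $(\xi,\eta,\kappa,k)$.

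Let $Y(t)$ be the homogeneous propagator of Eq. (7), with $Y(0)=1$. On $t\le0$, the matrices $Y$, $Y^{-1}$ and $\dot Y$ are bounded, because $s$ is integrable there. We have

$$
W_{-2}^*(\tau)=e^{i\varphi}\big[z(-\tau)+Y(-\tau)\xi_1\big],\qquad z(-\tau)=O(\sqrt\varepsilon).
$$

After division by $\varepsilon$, the $q$-part of Eq. (12) therefore reads

$$
Y(-\tau)\xi_1-e^{-i(\tau+\varphi)}\xi_2=O(\sqrt\varepsilon),\qquad \big(\xi_n-e^{-i(2\tau+\varphi)}\xi_{n+1}\big)_{n\ge2}=O(\sqrt\varepsilon).\tag{14}
$$

The shift $\xi_n\mapsto\xi_{n+1}$ has norm $1/\rho<1$. Hence the triangular operator on the left has a bounded inverse, with a bounded $\tau$-derivative.

For the other two sites, Eqs. (8) and (13) give

$$
\begin{aligned}
x(\tau)&=e^{-\lambda\tau}e^{-i\varphi}+\varepsilon\big(m_1\eta+m_0(k)\big)e^{\lambda\tau}e^{i\varphi}+O(\varepsilon),\\
y(\tau)&=\varepsilon\big(M(k)+m_2(\xi_1)\big)e^{\lambda\tau}e^{i\varphi}+O(\varepsilon),
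\end{aligned}
$$

with linear functions $m_0,m_2$.

The constant $m_1$ is nonzero. Indeed, the homogeneous equation for $W_{-1}$ is trace-free and has the decaying solution $\dot re^{-i\varphi}$. The $\eta$-variation starts in the independent direction $ie^{-i\varphi}$. The Wronskian of the two is a nonzero constant, so the latter solution is unbounded.

Multiply the two components of $x(\tau)=y^*(\tau)$ by $e^{-\lambda\tau}/\varepsilon$, and substitute for $\xi_1$ from Eq. (14). Then Eq. (12) is equivalent to

$$
\xi=O(\sqrt\varepsilon),\qquad \kappa=M(k)+O(\sqrt\varepsilon),\qquad \eta=-m_0(k)/m_1+O(\sqrt\varepsilon).\tag{15}
$$

For small $\varepsilon$, the right side is a contraction of the ball of radius $\chi/4$ around its leading term. Its unique fixed point is $C^1$ in $k$, with bounded derivative. The value of $\kappa$ gives Eq. (4). For $0\le t\le\tau$, the solution satisfies

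$$
|x|\le Ce^{-\lambda t},\qquad |y|\le C\varepsilon e^{\lambda t},\qquad \|q\|_\rho\le C\varepsilon,\qquad \|q(\tau)\|_\rho\le C\varepsilon^{3/2},\tag{16}
$$

where the last bound uses $\xi=O(\sqrt\varepsilon)$. With the symmetries, this proves the localization statements. Finally, evaluating $H$ on the data (11) gives $-\frac12+O(\varepsilon)$ in $C^1$ with respect to $k$. Restoring $P$, with $k_2=K_2/(\varepsilon P)$ and the scale $\varepsilon$ held fixed, gives the formula for $E'$. This proves Theorem 1.

The solution $S$ is the counterpart of the "sliders" of Colliander et al. [10], whose model has pair tunneling but no density-density term. In that model empty sites stay empty, and the travelling waves computed by Parker et al. [11] ride on a nonzero background. Symmetric shooting near saddle connections, with its logarithmic period, is also classical [12]. The new ingredients here are the seed (9), which starts the next transfer, and the solution of Eq. (14), which removes the wake.

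## 4 Stability of the motion

We now fix $\rho$ sufficiently large, depending only on $K_4$, and take $\Phi$ from the construction above with weight $2\rho$. Perturbations must decay exponentially ahead of the soliton, but need only be square summable behind it.

**Theorem 2.** *Let $\varepsilon$ be sufficiently small. For every $\Gamma>0$ there are $d_0,C>0$ with the following property. Suppose that a solution $\Psi$ has the same norm as $\Phi$, and that*

$$
d=\|\Psi(0)-\Phi(0)\|+\|\Psi(0)-\Phi(0)\|_+<d_0,\qquad \Delta=H(\Psi)-H(\Phi)>d/\Gamma .
$$

*Then for all $t\ge0$ there are $\alpha(t)$ and $\sigma(t)$ such that*

$$
\|\Psi(t)-e^{i\alpha(t)}\Phi(\sigma(t))\|\le C\sqrt\Delta,\qquad |\sigma(t)-t|\le C\Delta(1+t).\tag{17}
$$

The constants are locally uniform in $P$. Letting $P$ vary, these initial data therefore form an open set in the norm $\|\cdot\|+\|\cdot\|_+$. For large $\Gamma$ the set contains the kicked solitons $e^{i\omega n}\Phi_n(0)$ with small $\omega>0$, since for them $d=O(\omega)$ and $\Delta=(\lambda/2+O(\varepsilon))P^2\omega+O(\omega^2)$.

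### 4.1 Linearized motion over one lattice period

Define a return map $\Pi$ near $\Phi(0)$ as follows. Evolve until $|\Psi_1|=|\Psi_0|$ at a time near $T$, shift back by one site, and rotate the phase to make the new $\Psi_0$ positive. The crossing is transversal. The map fixes $\Phi(0)$ and preserves $P$ and $H$. We prove that its derivative $A$ satisfies

$$
\|A^jw\|_+\le C_\varepsilon2^{-j}\|w\|_+\qquad\text{whenever }dP\,w=dH\,w=0.\tag{18}
$$

The operator $A$ is bounded in $\|\cdot\|_+$. After applying it once, we may assume that $w_0$ is real and that $w$ is tangent to $|\Psi_{-1}|=|\Psi_0|$. Let $\delta=(\delta x,\delta y,\delta q)$ be the corresponding solution of Eq. (5) linearized about the soliton. Put

$$
\nu=\|\delta(0)\|_+,\qquad f=|\delta y(0)|\le\nu.
$$

The energy condition is conserved, and reads

$$
\mathrm{Im}\sum_{n\ne0}\dot u_n^*\delta_n=0.\tag{19}
$$

At $t=0$, tangency gives $\mathrm{Re}\,x^*\delta x=O(\varepsilon\nu)$, and Eq. (19) gives $\mathrm{Im}\,x^*\delta x=O(\varepsilon\nu)$. Thus $\delta x(0)=O(\varepsilon\nu)$.

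On $[0,\tau]$ the linearized operator is $L+O(e^{-2\lambda t})$, so $\|\delta\|_+\le C\nu e^{\lambda t}$. The entries of $DN$ between different sites are $O(|u_n||u_m|)$. By Eq. (16), the entire coupling between different sites is therefore $O(\varepsilon)$, in both norms $\|\cdot\|_\pm$.

The diagonal $2\times2$ blocks are trace-free, since the system is Hamiltonian. For $|n|\ge2$ they equal $-i+O(\|u\|^2)+O(\varepsilon)$, and $\int_0^\tau(\|u\|^2+\varepsilon)\,dt\to\int_0^\infty r^2dt$. Their sitewise propagator $Q(t)$ and its inverse are thus bounded by a constant $C_0$ depending only on $K_4$. We choose $\rho\ge4C_0^2$.

Each of the other two sites obeys $\dot\zeta=[L_1+O(e^{-2\lambda t})]\zeta+g$, where $g$ is the forcing by the remaining sites. With $Z(t)=|\zeta(0)|+\int_0^te^{-\lambda t'}|g|\,dt'$, we have

$$
\begin{aligned}
|\zeta(t)|&\le Ce^{\lambda t}Z(t),\\
|\zeta^{\rm s}(t)|&\le C(1+t)e^{-\lambda t}Z(t)+C\int_0^te^{-\lambda(t-t')}|g|\,dt',\\
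|\zeta(0)|&\le Ce^{\lambda\tau}|\zeta^{\rm s}(\tau)|+C\tau e^{-\lambda\tau}|\zeta(\tau)|+C\int_0^\tau e^{\lambda t}|g|\,dt .
\end{aligned}\tag{20}
$$

The first line is Gronwall's inequality. Inserting it in the equation for $\zeta^{\rm s}$ gives the second. For $g=0$ these two lines bound the rows of the fundamental matrix. Its determinant is one, and inverting it gives the third.

The forcing of $\delta q$ and $\delta x$ is $O(\varepsilon\nu e^{\lambda t})$. Both therefore remain $O(\nu)$, so the forcing of $\delta y$ is only $O(\varepsilon\nu)$. At $t=\tau$ we find

$$
\begin{aligned}
\delta q&=Q(\tau)\delta q(0)+O(\sqrt\varepsilon\,\nu),& |\delta x|&\le C\tau\sqrt\varepsilon\,\nu,\\
|\delta y|&\le C\big(f/\sqrt\varepsilon+\sqrt\varepsilon\,\nu\big),& |\delta y^{\rm s}|&\le C\big(\tau\sqrt\varepsilon f+\varepsilon\nu\big).
\end{aligned}\tag{21}
$$

By Eq. (5), the bounds (16) also hold for $\dot u$. Moreover $\dot u$ solves the linearized equation, with $\dot y(0)=O(\varepsilon)$ and a forcing $O(\varepsilon e^{-\lambda t})$ of $\dot y$. Use Eq. (20), together with $\dot u(\tau)=-R\dot u(\tau)$ and $\dot y(\tau)=L_1y(\tau)+O(\varepsilon)$. At $t=\tau$ this gives

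$$
\dot y^{\rm u}=-\dot x^{\rm s}=\lambda\sqrt{\varepsilon\kappa}+O(\varepsilon),\qquad \dot y^{\rm s}=-\dot x^{\rm u}=O(\tau\varepsilon^{3/2}),\qquad \dot q=O(\varepsilon^{3/2}).\tag{22}
$$

Since $\mathrm{Im}\,\zeta_1^*\zeta_2=(\zeta_1^{\rm s}\zeta_2^{\rm u}-\zeta_1^{\rm u}\zeta_2^{\rm s})\sin2\varphi$, Eqs. (19), (21) and (22) yield

$$
|\delta x^{\rm u}(\tau)|\le C\big(\tau\sqrt\varepsilon f+\varepsilon\nu\big).\tag{23}
$$

We treat the second half-period by reflection. Let $\theta$ be the variation of the return time, and put

$$
\hat\delta=\delta+\theta\dot u,\qquad \tilde\delta(t)=R\hat\delta(T-t).
$$

Then $\tilde\delta$ solves the same linearized equation, with the same tangency and energy conditions. It therefore obeys Eq. (21) in the norm $\|\cdot\|_-$, with $\tilde\nu=\|\hat\delta(T)\|_+$ and $\tilde f=|\hat\delta x(T)|$.

The two halves match through $R\tilde\delta(\tau)=\delta(\tau)+\theta\dot u(\tau)$. The $y^{\rm u}$-component gives

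$$
|\theta|\le C(f/\varepsilon+\nu+\tau\tilde\nu).
$$

The two $x$-components then give

$$
|\tilde\delta y(\tau)|\le C\big(f/\sqrt\varepsilon+\tau\sqrt\varepsilon(\nu+\tilde\nu)\big),\qquad |\tilde\delta y^{\rm s}(\tau)|\le C\big(\tau\sqrt\varepsilon f+\varepsilon(\nu+\tilde\nu)\big).
$$

From the last line of Eq. (20), and from the $q$-component of the matching,

$$
\tilde f\le C\tau f+C\sqrt\varepsilon(\nu+\tilde\nu),\qquad \hat\delta q(T)=RQ(\tau)^{-1}RQ(\tau)\,\delta q(0)+O\big(\sqrt\varepsilon(\nu+\tilde\nu)\big).
$$

Since also $\hat\delta y(T)=O(\varepsilon\tilde\nu)$, it follows that $\tilde\nu\le C\tau\nu$.

The final shift multiplies the weights by $1/\rho$, and the variation of the final phase rotation is $O(\varepsilon\tilde\nu)$. For the front part $w_{\rm f}=(w_n)_{n\ge1}$ and the back part $w_{\rm b}=(w_n)_{n\le-2}$, we obtain

$$
\begin{aligned}
\|(Aw)_{\rm f}\|_+&\le\tfrac14\|w_{\rm f}\|_++C\tau\sqrt\varepsilon\,\nu,\\
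\|(Aw)_{\rm b}\|_+&\le\tfrac14\|w_{\rm b}\|_++C\tau\|w_{\rm f}\|_++C\tau\sqrt\varepsilon\,\nu .
\end{aligned}
$$

On the subspace considered, $\|w_{\rm b}\|_++\varepsilon^{-1/4}\|w_{\rm f}\|_+$ is an equivalent norm, and it is at least $\nu/2$. In this norm $A$ is bounded by $\frac14+C\tau\varepsilon^{1/4}\le\frac12$. This proves Eq. (18).

### 4.2 Nonlinear motion for infinite times

From here on $\varepsilon$ is fixed, and constants may depend on it. Let $\Phi^p$ be the initial profile of the soliton with norm $p$ near $1$, and let $A_p$ be the derivative of $\Pi$ there. The functionals $dP$ and $dH$ are independent, since the soliton is not stationary. By Eq. (18) and continuity in $p$, there are $J$ and $C_1$ such that

$$
\|A_p^Jw\|_+\le\tfrac14\|w\|_++C_1|dH(\Phi^p)w|\qquad\text{if }\mathrm{Re}\langle\Phi^p,w\rangle=0 .\tag{24}
$$

Because $\mathrm{Re}\langle\Phi^p,\partial_p\Phi^p\rangle=\frac12$, every state near $\Phi^1$ has a locally unique decomposition

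$$
\Psi=\Phi^p+w,\qquad \mathrm{Re}\langle\Phi^p,w\rangle=0 .
$$

Put $G=dH(\Phi^p)w$, and denote the corresponding quantities for $\Pi^J\Psi$ by primes.

The nonlinear terms in the equation for $w$ are local, and bounded in $\|\cdot\|_+$ by $C\|w\|\|w\|_+$. The return times and phases are read off from finitely many sites, so their nonlinear parts obey the same bound. Hence

$$
\Pi^J\Psi=\Phi^p+A_p^Jw+O(\|w\|\|w\|_+)\quad\text{in }\|\cdot\|_+.
$$

Since $A_p$ preserves $dP$ and $dH$, we get

$$
|p'-p|+|G'-G|+\|w'-A_p^Jw\|_+\le C\|w\|\|w\|_+,\qquad \|w'\|\le C\|w\|.\tag{25}
$$

Let $\Gamma_1=4\max(\Gamma,C_1)$, and consider the cone

$$
\|w\|_+\le\Gamma_1G.\tag{26}
$$

Initially $p=1+O(d^2)$, $\|w\|_+\le2d$ and $G=\Delta+O(d^2)\ge\Delta/2$, so the data lie in the cone. Inside it, Eqs. (24) and (25) give

$$
\|w'\|_+\le\big(\tfrac12+C\|w\|\big)\Gamma_1G,\qquad G'\ge\big(1-C\Gamma_1\|w\|\big)G .
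$$

The cone is thus preserved as long as $\|w\|$ is below a fixed small number $\delta_*$.

The conservation laws keep $\|w\|$ small. They read

$$
1=p+\|w\|^2,\qquad E(1)+\Delta=E(p)+G+H(w)+O(\|w\|\|w\|_+),
$$

since each omitted term has at least one factor $\Phi^p$ and two factors $w$. By Theorem 1, $E(p)-E(1)\ge\frac34\|w\|^2$. Also $|H(w)|\le(2|K_2|+C\|w\|^2)\|w\|^2\le\frac14\|w\|^2$. In the cone, for small $\|w\|$, we therefore have

$$
\|w\|^2+G\le2\Delta .\tag{27}
$$

As $G\ge0$, this gives $\|w\|\le\sqrt{2\Delta}$. For small $d_0$ we then have $\|w'\|\le C\sqrt{2\Delta}<\delta_*$, so Eqs. (26) and (27) hold at the next return. By induction they hold at all returns.

At each return $|p-1|+\|w\|_+\le C\Delta$, so the next $J$ sites are crossed in time $JT+O(\Delta)$. Lipschitz continuity of the flow between returns gives Eq. (17), and proves Theorem 2.

The sign of $\Delta$ has a simple meaning. Radiation carries away norm but almost no energy, and a soliton of smaller norm has higher energy. An energy excess can therefore be accommodated by a bounded amount of radiation.

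Such one-sided stability was predicted for embedded solitons by Yang, Malomed and Kaup [13]. It was analysed by a normal form, given linear stability, in Ref. [14], and described asymptotically for lattices in Ref. [6]. The combination of an unweighted norm with a one-sided exponential weight comes from Refs. [15, 16].

## 5 Conclusion

Permanent motion of a strongly localized breather requires neither a small PN barrier nor gain. The extended DNLS model has exact radiationless solitons with the velocity (4), despite the barrier (2), and an open set of nearby states is never trapped.

The proofs require $-\frac12<K_4<-\frac16$ and small $K_2/P$ and $K_5$, so they do not reach the particular transparent point shown in Ref. [1]. We have not proved that the perturbed states converge to a soliton, and we make no claim for perturbations which lower the energy. Purely on-site nonlinearities and two-dimensional lattices remain to be treated.
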